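\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[UKenglish]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\calL}{\mathcal{L}}
\newcommand{\sun}{\odot}
\newcommand{\argument}{\mathord{\,\cdot\,}}
\newcommand{\dx}{\;\mathrm{d}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\modulus}[1]{\left\lvert #1 \right\rvert}
\newcommand{\duality}[2]{\left\langle #1 , #2 \right\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\title{A short proof of sun-duality for admissible operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arora and Schwenninger showed that a control operator is (zero-class) admissible for continuous inputs exactly when its dual is a (zero-class) $L^1$-admissible observation operator for the sun-dual semigroup. We prove this from one pairing identity and a partition of unity, without functions of bounded (semi)variation. The argument gives two-sided norm bounds and removes a zero-class hypothesis from the companion theorem on observation operators.
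\end{abstract}

\maketitle

\section{Introduction}

Consider the linear system
\[
    \dot x(t)=Ax(t)+Bu(t),\qquad y(t)=Cx(t),\qquad t\ge 0,
\]
in which $A$ generates a $C_0$-semigroup $(T(t))_{t\ge0}$ on a Banach space $X$. Inputs and outputs take values in Banach spaces $U$ and $Y$. We allow $B\in\calL(U,X_{-1})$ and $C\in\calL(X_1,Y)$, where $X_1=\dom A$ and $X_{-1}$ is the extrapolation space. On a time interval $[0,\tau]$, the system has the input and output maps
\[
    \Phi_\tau u:=\int_0^\tau T_{-1}(\tau-t)Bu(t)\dx t\in X_{-1},
    \qquad
    \Psi_\tau x:=CT(\argument)x\quad (x\in X_1).
\]
The operator $B$ is \emph{$\mathrm C$-admissible} if $\Phi_\tau$ maps $\mathrm C([0,\tau],U)$ into $X$. Being bounded into $X_{-1}$, the map $\Phi_\tau$ is then bounded from $\mathrm C([0,\tau],U)$ to $X$ by the closed graph theorem. The operator $C$ is \emph{$L^1$-admissible} if $\Psi_\tau$ extends to a bounded operator from $X$ to $L^1([0,\tau],Y)$. Neither property depends on $\tau>0$. We write $\norm{\Phi_\tau}$ and $\norm{\Psi_\tau}$ for these two operator norms, and call the admissibility \emph{zero-class} if the respective norm tends to $0$ as $\tau\downarrow0$.

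The duality between control and observation goes back to Weiss \cite[Theorem~6.9]{Weiss}, who assumed the dual semigroup to be strongly continuous. Arora and Schwenninger \cite{AS} dispensed with this assumption by passing to the sun-dual space $X^\sun$. Their main result \cite[Theorem~3.1]{AS} states that $B$ is (zero-class) $\mathrm C$-admissible if and only if $B'$ is (zero-class) $L^1$-admissible for the sun-dual semigroup. For earlier special cases they refer to \cite[Remark~6.10]{Weiss} and \cite[Theorem~10.2.2]{Staffans}. The theorem has since been applied in \cite{PS,APS}.

The long part of the proof in \cite{AS} is the passage from $B$ to $B'$. There, an argument of Travis \cite{Travis} first shows that $T(\argument)R(\lambda,A_{-1})B$ has bounded semivariation. This is converted into a bound on the variation of the dual orbits \cite[Proposition~2.1]{AS}, from which a further integral estimate recovers the $L^1$-norm of the output. We show that all three steps can be omitted. Although $L^1([0,\tau],U')$ is not the dual of $\mathrm C([0,\tau],U)$, continuous inputs suffice to compute the $L^1$-norm of an output, and so the implication follows in one line.

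The ingredients are not new. Pairing inputs with outputs is how the $L^p$-case is treated in \cite[Theorem~6.9]{Weiss} and \cite[Theorem~3.2]{AS}. The isometric embedding of $L^1([0,\tau],U')$ into $\mathrm C([0,\tau],U)'$ is classical. Both occur in the study of $L^\infty$-admissibility in \cite[Section~2]{APS}, a paper which quotes \cite[Theorem~3.1]{AS} rather than reproving it. For the passage from $B'$ back to $B$, we keep the step function argument of \cite{AS}. Our contribution is the observation that these tools alone give the whole theorem, and with sharper bounds.

Section~\ref{sec:norming} contains the only auxiliary result, and Section~\ref{sec:control} the proof of the theorem. The remaining sections are by-products. In Sections~\ref{sec:observation} and~\ref{sec:example}, we settle a question from \cite{AS} on observation operators, and Section~\ref{sec:conclusion} treats other exponents and subspaces of $X^\sun$.

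\subsection*{Preliminaries}

Fix $M\ge1$ and $\omega\in\mathbb R$ with $\norm{T(t)}\le Me^{\omega t}$ for all $t\ge0$, and fix $\lambda_0>\omega$. We give $X_1$ the norm $\norm{(\lambda_0-A)\argument}$, while $X_{-1}$ is the completion of $X$ for the norm $\norm{R(\lambda_0,A)\argument}$. The space $X^\sun$ consists of those $x'\in X'$ whose orbit under the dual semigroup is norm continuous. It carries the restricted $C_0$-semigroup $(T^\sun(t))_{t\ge0}$ with generator $A^\sun$. A \emph{step function} is constant on each of finitely many intervals that partition $[0,\tau]$. We need three textbook facts, all from \cite[Chapter~II]{EN}.
\begin{enumerate}[\upshape (a)]
    \item\label{fact:step} The generator of $(T_{-1}(t))_{t\ge0}$ has domain $X$, so $\int_a^b T_{-1}(s)z\dx s\in X$ for all $z\in X_{-1}$ and $0\le a\le b$. Hence $\Phi_\tau u\in X$ for every step function $u$.
    \item\label{fact:resolvent} We have $\norm{R(\lambda,A)^2}\le M(\lambda-\omega)^{-2}$ for $\lambda>\omega$, and $\lambda^2R(\lambda,A)^2\to I$ strongly as $\lambda\to\infty$.
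    \item\label{fact:sun} The space $X^\sun$ is the closure of $\dom A'$, and $A^\sun$ is the part of $A'$ in $X^\sun$. In particular, $\dom\big((A')^2\big)\subseteq\dom A^\sun\subseteq\dom A'$.
\end{enumerate}

Each $x^\sun\in(X^\sun)_1=\dom A^\sun$ extends continuously to $X_{-1}$, because $\duality{x}{x^\sun}=\duality{R(\lambda_0,A)x}{(\lambda_0-A^\sun)x^\sun}$ for $x\in X$. The observation operator $B'\in\calL((X^\sun)_1,U')$ is defined by $\duality{v}{B'x^\sun}=\duality{Bv}{x^\sun}$, and its output $\Psi^\sun_\tau x^\sun:=B'T^\sun(\argument)x^\sun$ is a continuous function. The equality $\duality{T_{-1}(t)z}{x^\sun}=\duality{z}{T^\sun(t)x^\sun}$ extends from $z\in X$ to $z\in X_{-1}$ by density. Moving $x^\sun$ under the integral that defines $\Phi_\tau u$, we thus get the pairing identity
\begin{equation}
    \label{eq:pairing}
    \duality{\Phi_\tau u}{x^\sun}=\int_0^\tau\duality{u(t)}{B'T^\sun(\tau-t)x^\sun}\dx t
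\end{equation}
for all $u\in L^1([0,\tau],U)$ and $x^\sun\in\dom A^\sun$. No admissibility is needed here.

\section{Norming by continuous functions}
\label{sec:norming}

The following formula is a special case of Singer's description of $\mathrm C([0,\tau],U)'$; see \cite{Hensgen}. We prove it directly, by the gluing argument familiar from the theory of continuous selections \cite{Michael}.

\begin{proposition}
    \label{prop:norming}
    If $U$ is a Banach space and $g\in\mathrm C([0,\tau],U')$, then
    \[
        \norm{g}_{1}=\sup\left\{\modulus{\int_0^\tau\duality{u(t)}{g(t)}\dx t}: u\in\mathrm C([0,\tau],U),\ \norm{u}_\infty\le1\right\}.
    \]
\end{proposition}

\begin{proof}
    Only ``$\le$'' needs an argument. Let $\varepsilon>0$. As $v$ ranges over the unit ball of $U$, the open sets
    \[
        O_v:=\{t\in[0,\tau]:\re\duality{v}{g(t)}>\norm{g(t)}-\varepsilon\}
    \]
    cover $[0,\tau]$. Take a continuous partition of unity $\varphi_1,\dots,\varphi_n$ subordinate to a finite subcover $O_{v_1},\dots,O_{v_n}$ and put $u:=\sum_i\varphi_iv_i$. Each value $u(t)$ is a convex combination of vectors $v_i$ with $t\in O_{v_i}$. So $\norm{u(t)}\le1$ and $\re\duality{u(t)}{g(t)}>\norm{g(t)}-\varepsilon$ for all $t$. Now integrate and let $\varepsilon\downarrow0$.
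\end{proof}

\section{Duality for control operators}
\label{sec:control}

We are ready for \cite[Theorem~3.1]{AS}, which we state together with the bounds that the proof provides.

\begin{theorem}
    \label{thm:control}
    Let $X$ and $U$ be Banach spaces and let $(T(t))_{t\ge0}$ be a $C_0$-semigroup on $X$ with $\norm{T(t)}\le Me^{\omega t}$ for all $t\ge0$.

    An operator $B\in\calL(U,X_{-1})$ is $\mathrm C$-admissible if and only if $B'\in\calL((X^\sun)_1,U')$ is $L^1$-admissible for $(T^\sun(t))_{t\ge0}$. In this case,
    \begin{equation}
        \label{eq:bounds}
        \norm{\Psi^\sun_\tau}\le\norm{\Phi_\tau}\le M\norm{\Psi^\sun_\tau}\qquad\text{for all }\tau>0.
    \end{equation}
    In particular, the admissibility of $B$ is zero-class if and only if that of $B'$ is.
\end{theorem}

One implication comes from taking the supremum over $u$ in~\eqref{eq:pairing}, and the other from taking it over $x^\sun$.

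\begin{proof}[Proof of Theorem~\ref{thm:control}]
    Fix $\tau>0$. Let $B$ be $\mathrm C$-admissible and $x^\sun\in\dom A^\sun$. By~\eqref{eq:pairing} and Proposition~\ref{prop:norming}, applied to $g=B'T^\sun(\tau-\argument)x^\sun$,
    \[
        \norm{\Psi^\sun_\tau x^\sun}_{1}
        =\sup_{\substack{u\in\mathrm C([0,\tau],U)\\ \norm{u}_\infty\le1}}\modulus{\duality{\Phi_\tau u}{x^\sun}}
        \le\norm{\Phi_\tau}\norm{x^\sun}.
    \]
    Thus $B'$ is $L^1$-admissible and the first inequality in~\eqref{eq:bounds} holds.

    Now let $B'$ be $L^1$-admissible and let $u$ be a step function, so that $\Phi_\tau u\in X$ by~\ref{fact:step}. Choose $x'$ in the unit ball of $X'$ with $\duality{\Phi_\tau u}{x'}=\norm{\Phi_\tau u}$. For $\lambda>\omega$, the functional $x_\lambda^\sun:=\lambda^2R(\lambda,A')^2x'$ lies in $\dom A^\sun$ by~\ref{fact:sun}. Hence~\ref{fact:resolvent} and~\eqref{eq:pairing} give
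    \[
        \norm{\Phi_\tau u}
        =\lim_{\lambda\to\infty}\modulus{\duality{\Phi_\tau u}{x_\lambda^\sun}}
        \le\limsup_{\lambda\to\infty}\norm{\Psi^\sun_\tau x_\lambda^\sun}_1\norm{u}_\infty
        \le M\norm{\Psi^\sun_\tau}\norm{u}_\infty.
    \]
    A continuous $u$ is a uniform limit of step functions $u_n$. By this estimate, $(\Phi_\tau u_n)$ converges in $X$, and its limit in $X_{-1}$ is $\Phi_\tau u$. Therefore $\Phi_\tau u$ belongs to $X$ and obeys the same estimate.
\end{proof}

\begin{remarks}
    (a) The functionals $x_\lambda^\sun$ serve to show that $\dom A^\sun$ is norming for $X$; compare \cite[Theorem~1.3.5]{vN}. Every $M>\limsup_{t\downarrow0}\norm{T(t)}$ is permitted for a suitable $\omega$, so~\eqref{eq:bounds} also holds with this limit superior in place of $M$. The second inequality is then the one obtained in \cite{AS}. The first replaces their bound of the form $c\tau+c_\tau\norm{\Phi_\tau}$, whose constants involve the resolvent. For quasi-contractive semigroups, we get $\norm{\Phi_\tau}=\norm{\Psi^\sun_\tau}$.

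    (b) The last step of the proof applies to any uniform limit of step functions. So the equivalence of admissibility for continuous and for regulated inputs \cite[Proposition~4.2]{AGPS} is a consequence of the proof.
\end{remarks}

\section{Duality for observation operators}
\label{sec:observation}

The norms of $(X^\sun)_{-1}$ and $(X_1)'$ agree on $X^\sun$, so $(X^\sun)_{-1}$ is the closure of $X^\sun$ in $(X_1)'$. If $C\in\calL(X_1,Y)$ satisfies $C'(Y')\subseteq(X^\sun)_{-1}$, then $C'$ is a control operator for the sun-dual semigroup. We denote its input map by $\Phi^\sun_\tau$. By \cite[Remark~4.2]{AS}, $\mathrm C$-admissibility of $C'$ implies $L^1$-admissibility of $C$. The converse is proved in \cite[Theorem~4.3]{AS} under a zero-class hypothesis, and the authors ask whether that hypothesis can be dropped. It can.

\begin{theorem}
    \label{thm:observation}
    Let $X$ and $Y$ be Banach spaces, let $(T(t))_{t\ge0}$ be a $C_0$-semigroup on $X$, and let $C\in\calL(X_1,Y)$ satisfy $C'(Y')\subseteq(X^\sun)_{-1}$.

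    Then $C$ is $L^1$-admissible if and only if $C'$ is $\mathrm C$-admissible for $(T^\sun(t))_{t\ge0}$. In this case, $\norm{\Psi_\tau}=\norm{\Phi^\sun_\tau}$ for all $\tau>0$.
\end{theorem}

\begin{proof}
    For $x\in X_1$, the equality $\duality{x}{(T^\sun)_{-1}(t)z}=\duality{T(t)x}{z}$ extends from $z\in X^\sun$ to $z\in(X^\sun)_{-1}$ by density. Consequently,
    \begin{equation}
        \label{eq:pairing-observation}
        \duality{x}{\Phi^\sun_\tau y}=\int_0^\tau\duality{CT(\tau-t)x}{y(t)}\dx t
        \qquad\big(x\in X_1,\ y\in L^1([0,\tau],Y')\big).
    \end{equation}
    If $C'$ is $\mathrm C$-admissible, apply Proposition~\ref{prop:norming} with $U=Y'$ to $CT(\tau-\argument)x$, viewed as a $Y''$-valued function. This yields $\norm{\Psi_\tau x}_1\le\norm{\Phi^\sun_\tau}\norm{x}$.

    If $C$ is $L^1$-admissible and $y$ is a step function, then $\Phi^\sun_\tau y\in X^\sun$ by~\ref{fact:step}, applied to the sun-dual semigroup. Since $X_1$ is dense in $X$, identity~\eqref{eq:pairing-observation} shows that $\norm{\Phi^\sun_\tau y}\le\norm{\Psi_\tau}\norm{y}_\infty$. Both conclusions pass to uniform limits as in the proof of Theorem~\ref{thm:control}.
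\end{proof}

\section{An example}
\label{sec:example}

Theorem~\ref{thm:observation} does cover operators that are not zero-class, and it becomes false if $\mathrm C$ is replaced by $L^\infty$. To see this, we adapt Kato's diagonal example \cite[Example~2.3]{JSW}. Related examples with scalar inputs are given in \cite[Section~4]{APS}.

Let $X=\ell^1$, $Y=\ell^2$, $Ax=(-2^nx_n)_{n\ge1}$, and $Cx=(2^nx_n)_{n\ge1}$. Here $X^\sun=c_0$, and $(X^\sun)_{-1}=\{z:(2^{-n}z_n)\in c_0\}$ contains $C'(\ell^2)$. For $x\in X_1$,
\[
    \int_0^\tau\norm{CT(t)x}_{\ell^2}\dx t\le\sum_{n\ge1}\big(1-e^{-2^n\tau}\big)\modulus{x_n},
\]
with equality at the standard unit vectors $e_n$. Thus $\norm{\Psi_\tau}=1$ for every $\tau>0$, and $C'$ is $\mathrm C$-admissible but not zero-class. Next, define $y\in L^\infty([0,1],\ell^2)$ by $y(1-s):=e_n$ for $2^{-n}<s\le2^{1-n}$. Every coordinate of $\Phi^\sun_1y$ equals $e^{-1}-e^{-2}$, so $\Phi^\sun_1y\notin c_0$.

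\section{Concluding remarks}
\label{sec:conclusion}

\subsection{Other exponents}

Let $p\in[1,\infty)$ have H\"older conjugate $q$. Multiply the function $u$ from the proof of Proposition~\ref{prop:norming} by continuous scalar functions $\varphi\ge0$ with $\norm{\varphi}_p\le1$. Since $\norm{g}_q$ is the supremum of $\int_0^\tau\varphi(t)\norm{g(t)}\dx t$ over such $\varphi$, the proposition remains true with $\norm{g}_q$ and $\norm{u}_p$ in place of $\norm{g}_1$ and $\norm{u}_\infty$. Moreover, step functions are dense in $L^p$. With H\"older's inequality, the proofs of Theorems~\ref{thm:control} and~\ref{thm:observation} therefore carry over to $L^p$-inputs and $L^q$-outputs. Together with the two theorems themselves, this recovers \cite[Theorems~3.2, 4.1, and~4.3]{AS}.

\subsection{Subspaces of the sun-dual}

The proof of Theorem~\ref{thm:observation} uses only that $X^\sun$ is a closed subspace of $X'$ on which the dual semigroup restricts to a $C_0$-semigroup. The theorem and its version for other exponents thus hold for every closed invariant subspace $W$ of $X^\sun$ with $C'(Y')\subseteq W_{-1}$. This extension of \cite[Theorem~4.3]{AS} was left open in \cite[Section~6.1]{AS}.

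\end{document}
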